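\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\LP}{LP}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\bP{\mathbb P}
\newcommand\bS{\mathbb S}
\newcommand\bQp{\breve{\Q}_p}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cT{\mathcal T}
\newcommand\tA{{}^2\!A}
\newcommand\ve{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\begin{document}
\title{Counting Ekedahl-Oort strata that meet the basic locus of a unitary Shimura variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
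\maketitle

\begin{abstract}
We prove an asymptotic formula for the number of Ekedahl-Oort strata that meet the basic locus of the $\GU(a,b)$ Shimura variety at a split or inert prime.
It is uniform in the signature, and its relative error $O((a+b)^{-1/3})$ is optimal.
We also obtain asymptotics in types $A$, $C$ and $D^{\mathbb H}$ over arbitrary totally real fields.
\end{abstract}

\section{Introduction}
Let $p$ be an odd prime that is unramified in a fixed imaginary quadratic field, let $a\geq b\geq1$, and put $n=a+b$.
We write $\mathscr M_{a,b}$ for the special fiber over $\overline{\F}_p$ of a Shimura variety for $\GU(a,b)$ with hyperspecial level at $p$, and $\mathscr B_{a,b}$ for its basic locus.
The $p$-torsion of the universal abelian scheme divides $\mathscr M_{a,b}$ into $\binom nb$ {\it Ekedahl-Oort strata} \cite{Moonen01,VW13}.
Set
$$N(a,b)=\sharp\{\text{Ekedahl-Oort strata that meet }\mathscr B_{a,b}\}.$$
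For inert $p$, the basic locus is the supersingular locus.
For split $p$, the number $N(a,b)$ counts the possible $p$-kernels of an isoclinic $p$-divisible group of height $n$ and dimension $b$ (cf.\ \cite{Ziegler15}).

For inert $p$, the strata meeting $\mathscr B_{a,b}$ have been listed in signature $(a,1)$ \cite{BW06,VW11}, in signature $(3,2)$ \cite{ABFGGN25}, and in signature $(a,2)$ \cite{Shimada24}.
In arbitrary signature, a sufficient condition for a stratum to meet $\mathscr B_{a,b}$ is given in \cite{ABFGGN26}.
Shimada \cite{Shimada26} and Muller \cite{Muller26} independently proved that the corresponding number $N_g$ for the Siegel modular variety of genus $g$ is asymptotic to $2^{g-1}$, and Muller also showed that $N(a,b)\geq N_b$ for inert $p$.
For $a=b$, this lower bound is roughly the square root of the number of all strata.
Here we determine the asymptotic behavior of $N(a,b)$ along every sequence of signatures.

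A basic point has $p$-rank $0$.
Thus $N(a,b)$ is at most the number of strata of $p$-rank $0$, which is
$$M(a,b)=\binom{n-2}{b-1}\quad(p\text{ split}),\qquad
M(a,b)=\binom nb-\binom{n-2}{b-1}\quad(p\text{ inert}).$$
A permutation of $\{1,\ldots,j\}$ is {\it indecomposable} if it preserves no set $\{1,\ldots,i\}$ with $1\leq i<j$.
Let $r_j$ be the number of such permutations (cf.\ \cite{Comtet72}), and set
$$c_b=\frac{r_b}{b!}\quad(p\text{ split}),\qquad
c_b=\frac1{2^b\,b!}\sum_{j=1}^b r_j\,(b-j)!\sum_{i=0}^{j-1}\binom bi\quad(p\text{ inert}).$$

\begin{thm}[Theorem \ref{asymptotic} and Proposition \ref{optimal}]
\label{thmA}
Uniformly for $a\geq b\geq1$,
$$N(a,b)=c_b\,M(a,b)\left(1+O(n^{-1/3})\right).$$
The error term cannot be replaced by $o(n^{-1/3})$.
\end{thm}

We have $c_b\to1$ as $b\to\infty$.
So if $b\to\infty$ and $b/n\to\theta$, then the proportion of all strata that meet $\mathscr B_{a,b}$ tends to $\theta(1-\theta)$ for split $p$ and to $1-\theta(1-\theta)$ for inert $p$.
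If instead $b\geq2$ is fixed, a positive proportion of the strata of $p$-rank $0$ miss $\mathscr B_{a,b}$.

Over a general totally real field, the count is a product of local factors $N=N(G,\mu)$, where $G$ is an unramified $\Q_p$-simple adjoint group and $\mu$ is a minuscule cocharacter (see \S\ref{ADLV}).
Let $\mu_0,\ldots,\mu_{f-1}$, with $f\geq1$, be the nontrivial components of $\mu$ on the absolutely simple factors, which we order and identify by Frobenius.
We consider the following cases, where $A$ and $\tA$ stand for Weil restrictions of $\mathrm{PGL}_n$ and $\mathrm{PU}_n$.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{type}&\mu_t&M\\\hline
A_{n-1}&\omega_{b_t}&\prod_t\binom n{b_t}-\prod_t\binom{n-1}{b_t}-\prod_t\binom{n-1}{b_t-1}+\prod_t\binom{n-2}{b_t-1}\\
\tA_{n-1}&\omega_{b_t}&\prod_t\binom n{b_t}-\prod_t\binom{n-2}{b_t-1}\\
C_n\ (n\geq2)&\omega_n&(2^f-1)2^{f(n-1)}\\
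D_n,\ {}^2\!D_n\ (n\geq5)&\omega_{n-1}\text{ or }\omega_n&(2^f-1)2^{f(n-2)}
\end{array}$$
We refer to the last row as type $D$.
Put $m=\min_t\min(b_t,n-b_t)$ in types $A$ and $\tA$, and $m=n/2$ in types $C$ and $D$.

\begin{thm}[Theorem \ref{general}]
\label{thmB}
We have $0\leq M-N=O(Mn/m^2)$, where the implied constant depends only on $f$.
\end{thm}

In particular, $N\sim M$ if $f$ is fixed and $m/\sqrt n\to\infty$.
For $f=2$ this conclusion can fail when $m$ has order $\sqrt n$ (Proposition \ref{optimal}), and we do not determine the limit for $f\geq2$ and $m=O(\sqrt n)$.
The Siegel case of Theorem \ref{thmB} is due to Muller \cite{Muller26}.

The proof runs as follows.
We encode each stratum by a multiset of periodic binary sequences.
If the stratum misses the basic locus, then some of these sequences dominate the others on every interval (Proposition \ref{criterion}).
For large $m$, a second moment estimate shows that this rarely happens unless one of the sequences is constant.
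For small $b$, domination is essentially decided by the relative order of the distances between consecutive ones, and this produces the constants $c_b$.
We use two techniques that appear for $\mathrm{GSp}_{2g}$ in \cite{Shimada26}: the passage from length positive elements to a convex cone (Lemma \ref{cone}), and counting by deletion of a necklace (Lemma \ref{deletion}).

\section{Preliminaries}
\subsection{Notation}
We denote by $\sigma$ the Frobenius of $\bQp$, the completed maximal unramified extension of $\Q_p$.
Let $G$ be an unramified $\Q_p$-simple adjoint group, with a maximal torus and a Borel subgroup $T\subset B$ over $\Z_p$.
They determine the roots $\Phi\supset\Phi_+$, the Weyl group $W_0$ and its simple reflections $\bS$.
We equip $V=X_*(T)_\R$ with an inner product invariant under $W_0$ and $\sigma$, and write $\overline{C^+}$ for the closed dominant chamber.

Let $\mu$ be a dominant minuscule cocharacter.
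Let $W_a\subseteq X_*(T)\rtimes W_0$ be the affine Weyl group, and let $\tau$ be the element of length $0$ in $W_ap^\mu$.
For $z\in W_a$, let $\supp_\sigma(z\tau)$ be the smallest $\tau\sigma$-stable set of simple affine reflections generating a subgroup that contains $z$.
For $z\in W_0$, let $\supp^0_\sigma(z)$ be the smallest $\sigma$-stable subset of $\bS$ with the same property.

\subsection{Affine Deligne-Lusztig Varieties}
\label{ADLV}
Let $I$ be the Iwahori subgroup attached to the Borel subgroup opposite to $B$, and set
$$X_w(\tau)=\{gI\in G(\bQp)/I\mid g^{-1}\tau\sigma(g)\in IwI\}.$$
For $\lambda\in W_0\mu$, let $y_\lambda\in W_0$ be the shortest element with $y_\lambda\lambda=\mu$.
The elements $w_\lambda=p^\mu y_\lambda$ index the Ekedahl-Oort strata.
We say that $\lambda$ is {\it empty} if $X_{w_\lambda}(\tau)=\emptyset$, and define
$$N=N(G,\mu)=\sharp\{\lambda\in W_0\mu\mid\lambda\text{ is not empty}\}.$$
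Consider a Shimura variety satisfying the axioms of \cite{HR17}, for instance $\mathscr M_{a,b}$.
By \cite[Lemma 7.6]{GHN19}, an Ekedahl-Oort stratum meets the basic locus exactly when its affine Deligne-Lusztig variety is non-empty.
This can be tested on each $\Q_p$-simple factor of the adjoint group.
In particular, $N(a,b)$ is the case $f=1$, $b_0=b$ of type $A$ or $\tA$, according as $p$ is split or inert.

With $\delta^+$ the characteristic function of $\Phi_+$, put
\begin{align*}
L_\lambda(\alpha)&=\la\alpha,\lambda\ra+\delta^+(\alpha)-\delta^+(y_\lambda\alpha),\\
\LP(w_\lambda)&=\{v\in W_0\mid L_\lambda\geq0\text{ on }v\Phi_+\}.
\end{align*}
We need the following refinement of the criterion of G\"ortz-He-Nie \cite{GHN15}.
It was conjectured by Lim \cite{Lim23} and proved by Schremmer \cite{Schremmer23}, and we quote it in the form given in \cite[\S2.4]{Shimada24}.

\begin{theo}
\label{empty}
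The element $\lambda$ is empty if and only if both of the following hold:
\begin{enumerate}[(i)]
\item $\supp_\sigma(w_\lambda)$ generates an infinite group.
\item $\supp^0_\sigma(\sigma^{-1}(v)^{-1}y_\lambda v)\neq\bS$ for some $v\in\LP(w_\lambda)$.
\end{enumerate}
\end{theo}

\subsection{Necklaces}
\label{necklaces}
Let $\cA$ be a totally ordered set, and let $\Sigma$ be the left shift on $\cA^\Z$.
A finite multiset $Y$ in $\cA^\Z$ is {\it stable} if $\Sigma Y=Y$.
It is then a union of finite orbits, which we call {\it necklaces}.
Members of $Y$ are always counted with multiplicity, and the {\it letters} of $Y$ are the $0$-th entries of its members.

\begin{theo}[Gessel-Reutenauer {\cite[\S3]{GR93}}]
\label{GR}
List the members $u$ of $Y$ in the lexicographic order of $(u_0,u_1,\ldots)$ and record their entries $u_{-1}$.
This defines a bijection from the stable multisets of size $n$ to $\cA^n$, which preserves the multiset of letters.
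\end{theo}

For a word $U$ of length $|U|=l\geq1$, let $U^\infty$ be its periodic extension, and let $[U]$ be the multiset $\{\Sigma^kU^\infty\mid0\leq k<l\}$.
We will use two observations.
\begin{enumerate}
\item[(N1)] If $Y$ is stable, the multiplicity of $u$ in $Y$ is the number of words $U$ with $U^\infty=u$ and $[U]\subseteq Y$.
Indeed, these words are the first powers of the primitive period of $u$.
\item[(N2)] Pairs $R\subseteq Y$ of stable multisets of sizes $j$ and $n$ correspond bijectively to $\cA^n$, by concatenating the words of $R$ and $Y\setminus R$.
If every letter of $R$ is smaller than every letter of $Y\setminus R$, this concatenation is the word of $Y$.
\end{enumerate}

\section{Proofs of the Main Theorems}
\subsection{A Non-emptiness Criterion}
For $\lambda\in W_0\mu$, set
\begin{align*}
V_\lambda&=\{x\in V\mid\sigma(y_\lambda x)=x\},\\
D_\lambda&=\{x\in V\mid\la\alpha,x\ra\geq0\text{ for all }\alpha\in\Phi_+\text{ with }\la\alpha,\lambda\ra=1\}.
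\end{align*}
The next lemma extends \cite[Proposition 3.1]{Shimada26} to unramified groups.

\begin{lemm}
\label{cone}
The element $\lambda$ is empty if and only if $\lambda\not\perp V_\lambda$ and $V_\lambda\cap D_\lambda\neq\{0\}$.
\end{lemm}
\begin{proof}
For $\alpha\in\Phi_+$, the root $y_\lambda\alpha$ is negative exactly when $\la\alpha,\lambda\ra=-1$.
Hence $L_\lambda(\alpha)=\max(\la\alpha,\lambda\ra,0)=-L_\lambda(-\alpha)$.
It follows that $v\in\LP(w_\lambda)$ if and only if $v\overline{C^+}\subseteq D_\lambda$.
Every $x\in D_\lambda$ lies in such a chamber, namely the one containing $x+\ve x'$ for $x'$ regular dominant and $\ve>0$ small.

Put $z=\sigma^{-1}(v)^{-1}y_\lambda v$ and let $\omega\in\overline{C^+}$.
Then $v\omega\in V_\lambda$ means $z\omega=\sigma^{-1}\omega$.
Since $\omega$ and $\sigma^{-1}\omega$ are dominant, this is equivalent to $z\omega=\omega=\sigma\omega$.
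A nonzero such $\omega$ exists if and only if $\supp^0_\sigma(z)\neq\bS$.
Thus (ii) in Theorem \ref{empty} is equivalent to $V_\lambda\cap D_\lambda\neq\{0\}$.

Finally, $y_\lambda^{-1}(w_\lambda\sigma)y_\lambda=p^\lambda\sigma y_\lambda$, so the Newton point of $w_\lambda$ is conjugate to the orthogonal projection of $\lambda$ to $V_\lambda$.
If it is zero, then $w_\lambda$ is $\sigma$-conjugate to $\tau$ in $G(\bQp)$ and $\lambda$ is not empty.
Otherwise $w_\lambda\sigma$ acts on $V$ with infinite order, which forces (i).
\end{proof}

We now choose coordinates.
A factor on which $\mu$ is trivial contributes no inequality to $D_\lambda$, and it only passes $x\in V_\lambda$ on to the next factor.
Omitting these factors does not affect Lemma \ref{cone}.
We may therefore assume that $V=V_0^f$, that $y_\lambda=(y_t)_t$, and that
$$V_\lambda=\{(x_t)_{t\in\Z/f}\mid x_{t+1}=\iota_ty_tx_t\}$$
for certain diagram automorphisms $\iota_t$.

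In types $A$ and $\tA$, the space $V_0\subset\R^n$ consists of the vectors with sum $0$, and we put $i^*=n+1-i$.
We take $\iota_t=1$, except that $(\iota_{f-1}x)(i)=-x(i^*)$ in type $\tA$.
Set $z_t=y_t$.

In types $C$ and $D$, we put $i^*=2n+1-i$ and $V_0=\{x\in\R^{2n}\mid x(i^*)=-x(i)\}$.
We normalize the factors so that every $\mu_t$ is $\omega_n$.
Then $\iota_t$ is trivial or, in type $D$, possibly the transposition $(n\ n+1)$.
Set $z_t=\iota_ty_t$.

In all cases, call two distinct indices $i,j$ {\it linked} unless the type is $D$ and $j=i^*$.
The positive roots are the forms $x(i)-x(j)$ with $i<j$ linked.
Let $\nu_t$ be the vector of zeros and ones that differs from $\lambda_t$ by a constant vector.
We extend $\nu_t$ and $z_t$ from $0\leq t<f$ to all $t\in\Z$ with period $f$, except that in type $\tA$ we use the rules
$$\nu_{t+f}(i)=1-\nu_t(i^*),\qquad z_{t+f}(i)=z_t(i^*)^*.$$
For all $t$ and all linked $i,j$, we then have
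\begin{equation}
\label{sorting}
z_t(i)<z_t(j)\iff\nu_t(i)>\nu_t(j),\ \text{ or }\ \nu_t(i)=\nu_t(j)\text{ and }i<j.
\end{equation}

For an index $i$, define $(i_t)_{t\in\Z}$ by $i_0=i$ and $i_{t+1}=z_t(i_t)$.
The {\it itinerary} of $i$ is the periodic binary sequence $\xi^i=(\nu_t(i_t))_t$, and $\rho_i$ denotes its density of ones.
In type $\tA$, put $\pi(i)=(i_f)^*$, so that $\xi^{\pi(i)}_t=1-\xi^i_{t+f}$.
In the other types, put $\pi(i)=i_f$, so that $\xi^{\pi(i)}_t=\xi^i_{t+f}$.
If $i,j$ are linked and $\xi^i\neq\xi^j$, then \eqref{sorting} gives
\begin{equation}
\label{past}
i_t<j_t\iff\xi^i_s=1\text{ for the largest }s<t\text{ with }\xi^i_s\neq\xi^j_s.
\end{equation}

For binary sequences, write $\xi\succeq\eta$ if $\sum_{t\in J}(\xi_t-\eta_t)\geq-1$ for every finite interval $J$.
This is a one-sided form of the balance condition for Sturmian words.
It says that no two consecutive nonzero terms of $\xi-\eta$ both equal $-1$.
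Note that $\xi^i\succeq\xi^j$ implies $\rho_i\geq\rho_j$.

\begin{prop}
\label{criterion}
The element $\lambda$ is empty if and only if the densities $\rho_i$ are not all equal and there is a nonzero $x\in V_0$ with the following properties:
\begin{enumerate}[(i)]
\item $x\circ\pi=-x$ in type $\tA$, and $x\circ\pi=x$ in the other types.
\item $\xi^i\succeq\xi^j$ whenever $i,j$ are linked and $x(i)>x(j)$.
\end{enumerate}
\end{prop}
\begin{proof}
The rule $x_t(i_t)=x(i)$ identifies $V_\lambda$ with the space of $x\in V_0$ satisfying (i).
The inner product of this element with $\lambda$ is a positive multiple of $\sum_ix(i)\rho_i$.
After subtracting its mean, the vector $(\rho_i)_i$ itself lies in $V_0$ and satisfies (i).
So $\lambda\perp V_\lambda$ if and only if all $\rho_i$ are equal.

The element $(x_t)_t$ lies outside $D_\lambda$ exactly when there are linked $i,j$ and $0\leq t<f$ with
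$$x(i)>x(j),\qquad j_t<i_t,\qquad\xi^i_t-\xi^j_t=-1.$$
By (i) and the extension rules, we may equally allow all $t\in\Z$.
By \eqref{past}, the last two conditions say that the term of $\xi^i-\xi^j$ at $t$ and the preceding nonzero term are both $-1$.
Now apply Lemma \ref{cone}.
\end{proof}

Take $\cA=\{0,1\}^f$ and identify $\cA^\Z$ with $\{0,1\}^\Z$, so that $\Sigma$ is the shift by $f$ places.
A binary sequence $\xi$ is a {\it reading} of $u\in\cA^\Z$ if, modulo $2$ and for all $t$,
$$u_t\equiv\xi_t\ \ (\text{type }A),\quad
u_t\equiv\xi_t+\lfloor t/f\rfloor\ \ (\text{type }\tA),\quad
u_t\equiv\xi_t+\xi_{t+1}\ \ (\text{types }C,D).$$
Thus $u$ has one reading in the first two types and two complementary readings in the others.
Let $u^i$ be the sequence with reading $\xi^i$.
We have $u^{\pi(i)}=\Sigma u^i$, and $u^{i^*}=u^i$ in types $C$ and $D$.
Hence $Y_\lambda=\{u^1,\ldots,u^n\}$ is a stable multiset, which we call the {\it code} of $\lambda$.
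It is a variant of the description of group schemes by cyclic words due to Kraft \cite{Kraft75}; for the alternating order in type $\tA$, compare \cite{GRR12}.
We say that $Y_\lambda$ is {\it empty} if $\lambda$ is, and {\it degenerate} if some itinerary is constant.

\begin{lemm}
\label{codes}
The map $\lambda\mapsto Y_\lambda$ is injective.
In types $A$ and $\tA$, its image consists of the stable multisets $Y$ of size $n$ with $\sum_{u\in Y}u_t=b_t$ for $0\leq t<f$.
Degenerate codes are empty, and there are exactly $M$ non-degenerate codes.
\end{lemm}
\begin{proof}
By \eqref{past}, we recover $\nu_t$ by sorting the itineraries according to their terms before time $t$.
In type $D$ this leaves open the order of the two middle entries, which is fixed by the parity condition defining $W_0\mu$.
This proves injectivity.
In types $A$ and $\tA$, the stated set contains the image, and both have $\prod_t\binom n{b_t}$ elements by Theorem \ref{GR}.

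For a degenerate code, assign $1$ to the indices with itinerary $1^\infty$, assign $-1$ to those with itinerary $0^\infty$, assign $0$ to the rest, and subtract the mean.
The resulting vector satisfies the conditions of Proposition \ref{criterion}.

A code of type $A$ is degenerate if and only if it contains $[0^f]$ or $[1^f]$.
A code of type $\tA$ is degenerate if and only if it contains $[1^f0^f]$.
In types $C$ and $D$, degeneracy means that $\nu_t(1)=1$ for all $t$, by \eqref{sorting} and \eqref{past}.
In each case the non-degenerate codes number $M$.
\end{proof}

For example, take type $\tA$ with $f=1$ and $(a,b)=(3,2)$.
Three of the ten codes contain $[10]$.
Among the other seven, only $[1000]\sqcup[1]$ has unequal densities.
It is empty, as we see by giving $x$ alternating values $\pm1$ on $[1000]$ and the value $0$ on $[1]$.
Hence $N(3,2)=6$, in agreement with \cite{Shimada24}.

\subsection{Estimating $M-N$}
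In this subsection we put $\theta=m/n$ and assume $n\geq8$.
Implied constants, and positive constants denoted by $c$, depend only on $f$.

Let $\bP$ be the law of a sequence $u$ of independent bits in which $u_{t+fk}=1$ with probability $b_t/n$ in types $A,\tA$, and with probability $1/2$ in types $C,D$.
For a word $U$, write $\bP(U)$ for the probability that $u$ begins with $U$.
The reading $\xi$ of $u$, chosen at random if there are two, again has independent bits.
The probability $\theta_t$ that $\xi_t=1$ lies in $[\theta,1-\theta]$.
It has period $F$ in $t$, where $F=2f$ in type $\tA$ and $F=f$ otherwise.

\begin{lemm}
\label{deletion}
Let $1\leq r\leq3$ and $\mathcal B_i\subseteq\cA^{l_i}$ for $1\leq i\leq r$.
Let $q_i$ be the total probability of the distinct prefixes of length $\min(l_i,\lfloor n/4\rfloor)$ of the words in $\mathcal B_i$.
Consider the tuples $(Y,U_1,\ldots,U_r)$ in which $Y$ is a non-degenerate code, $U_i\in\mathcal B_i$ and $\bigsqcup_i[U_i]\subseteq Y$.
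Their number is $O(Mq_1\cdots q_r)$ if $\sum_il_i<n$, and $O(nMq_1\cdots q_r)$ if $\sum_il_i=n$.
\end{lemm}
\begin{proof}
Send a tuple to the word $U_1\cdots U_r$ followed by the word of $Y\setminus\bigsqcup_i[U_i]$.
This is an injection into $\cA^n$.
It proves the lemma in types $C$ and $D$, where $2^{fn}=O(M)$.

In types $A$ and $\tA$, the image lies in the set of the $Z=\prod_t\binom n{b_t}$ words having $b_t$ ones in the $t$-th coordinate for every $t$.
Choose such a word uniformly, and prescribe $k\leq7n/8$ of its letters, with $j_t$ ones in coordinate $t$.
The probability of this event is its $\bP$-probability multiplied by
$$\prod_{t=0}^{f-1}\frac{\Pr(\mathrm{Bin}(n-k,\theta_t)=b_t-j_t)}{\Pr(\mathrm{Bin}(n,\theta_t)=b_t)}.$$
By Stirling's formula, the largest atom of $\mathrm{Bin}(k',\theta_t)$ has order $(1+k'\theta_t(1-\theta_t))^{-1/2}$.
As $b_t$ is the mode of $\mathrm{Bin}(n,\theta_t)$, the product is $O(1)$.
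Hence there are $O(Zq_1\cdots q_r)$ tuples.
This settles type $\tA$, where $M\geq Z/2$.

In type $A$, put $\Theta_0=\bP(0^f)$ and $\Theta_1=\bP(1^f)$.
By symmetry we may assume $\Theta_1\leq1/2$.
Then
$$\frac MZ=1-\Theta_0-\Theta_1+\Theta_0\Theta_1\left(\frac n{n-1}\right)^f\geq\frac{1-\Theta_0}2\geq\frac1{2n},$$
which settles the case $\sum_il_i=n$.
Suppose that $\sum_il_i<n$.
The remainder $Y\setminus\bigsqcup_i[U_i]$ does not contain $[0^f]$.
By Theorem \ref{GR}, the stable multisets with given letters that contain $[0^f]$ are as numerous as the words with those letters that end in $0^f$.
We may therefore count only words whose last letter is not $0^f$.
This involves at most $3n/4+1\leq7n/8$ letters in all, and gives the bound $O(Z(1-\Theta_0)q_1\cdots q_r)$.
\end{proof}

For $0<\ve\leq1$ and $s\in\Z$, let $J(\ve,s)=[s,t]$, where $t>s$ is maximal subject to $\prod_{s<k<t}\theta_k>\ve/2$.
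A sequence $v$ is {\it $\ve$-low} if, for some $s$, some reading of $v$ or $\Sigma v$ has a zero in $J(\ve,s)+Fj$ for every $j\in\Z$.
This property is invariant under $\Sigma$.

\begin{lemm}
\label{low}
The prefixes in $\cA^k$ of the $\ve$-low sequences have total probability $O(e^{-c\theta^2\ve k})$.
\end{lemm}
\begin{proof}
There are $O(1)$ choices for the reading and for $s$ modulo $F$.
So we fix $J=J(\ve,s)=[s,t]$ and consider the random sequence $\xi$ on an interval of length $f(k-1)$.
Let $\cE_j$ be the event that $\xi$ equals $1$ on $J+Fj$ but has a zero among the $F$ preceding places.
With $\Theta=\theta_0\cdots\theta_{F-1}$, its probability $\beta$ satisfies
$$\beta\geq\theta_s\theta_t(1-\Theta)\ve/2\geq\theta^2\ve/4.$$
Indeed, $1-\Theta\geq1/2$ if some $\theta_i\leq1/2$, and otherwise $\theta_s\theta_t\geq1/4$ and $1-\Theta\geq\theta$.

Put $h=\lceil\sharp J/F\rceil$.
Any $h$ consecutive events $\cE_j$ are mutually exclusive, so $h\beta\leq1$.
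Together they depend on an interval of length at most $2Fh$.
Using disjoint such intervals, we see that $\xi$ has a zero in every translate of $J$ under consideration with probability at most
$$\exp\left(-h\beta\left(\frac{f(k-1)}{2Fh}-2\right)\right)=O(e^{-\beta k/4}).\qedhere$$
\end{proof}

A necklace of size $l$ is {\it $\ve$-high} if $F$ divides $fl$ and some member has a reading $\xi\neq1^\infty$ of period $fl$ such that $\prod_{s<k<t}\theta_k\leq\ve$ for all consecutive zeros $s<t$ of $\xi$.

\begin{lemm}
\label{high}
For $\ve\leq1/2$, the sum of $\bP(U)$ over the $\ve$-high necklaces $[U]$ is at most $2F\ve$.
\end{lemm}
\begin{proof}
After a translation by a multiple of $F$, we have $\xi_s=0$ with $0\leq s<F$.
The word $\xi_{s+1}\cdots\xi_{s+fl}$ has probability $\bP(U)$, and together with $s$ it determines the necklace.
It is a concatenation of $k\geq1$ blocks $1\cdots10$.
Given the preceding bits, the next block of a random sequence satisfies the required inequality with probability at most $\ve$.
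Hence the sum is at most $F\sum_{k\geq1}\ve^k$.
\end{proof}

\begin{theo}
\label{general}
For all $n$, we have $0\leq M-N=O(Mn/m^2)$.
\end{theo}
\begin{proof}
By Lemma \ref{codes}, $M-N$ is the number of non-degenerate empty codes.
The assertion is trivial for $n<8$.
Let $Y$ be such a code, and let $x$ be as in Proposition \ref{criterion}.

We first choose an index $i$ with $x(i)>0$.
In type $A$, the symmetry exchanging zeros and ones allows us to assume that $x$ has at most $n/2$ positive entries, and we take any of them.
In the other types, at most half of the entries are positive, and we require in addition that $\rho_i>1/2$.
To see that this is possible, take $j$ with $\rho_j>1/2$.
If $x(j)>0$, take $i=j$, and otherwise take any $i$ linked to $j$ with $x(i)>0$.
In type $D$, the index $j^*$ cannot carry the only positive entry, since comparison with an entry $0$ would give $\rho_{j^*}\geq\rho_j$.

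Put $\xi=\xi^i$, and let $[U]$ be the necklace of $u^i$, of size $l$.
Outside type $A$, the shift of $\xi$ by $fl$ is $\xi$ or its complement, and $\rho_i>1/2$ excludes the latter.
So in all types $\xi$ has period $fl$ and $F$ divides $fl$.
Also $\xi\neq1^\infty$, because $Y$ is non-degenerate.
Let $\ve\leq1$ be the power of $2$ such that the maximum of $\prod_{s<k<t}\theta_k$ over consecutive zeros $s<t$ of $\xi$ lies in $(\ve/2,\ve]$.
Then $[U]$ is $\ve$-high, and $\xi$ has two zeros in some $J(\ve,s)$.

All translates of $\xi$ by $F\Z$ are itineraries of indices in the $\pi$-cycle of $i$ at which $x$ is positive.
Hence $u^j$ is $\ve$-low whenever $x(j)\leq0$ and $j$ is linked to these indices.
Outside type $D$, at least $n/2$ members of $Y$ are therefore $\ve$-low.
In type $D$, the cycle of $i$ has length $l$, since $\pi$ preserves the order of indices with equal itineraries.
So there all members of $Y\setminus[U]$ are $\ve$-low.
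We claim that one of the following holds:
\begin{enumerate}[(a)]
\item At least $n/4$ members of $Y$ are $1$-low.
\item $\ve\leq1/2$, $l\leq n/4$, and at least $n/4$ members of $Y\setminus[U]$ are $\ve$-low.
\item $l>n/4$, and $\xi_s=\xi_{s+1}=0$ for at most one $s\in F\Z/fl\Z$.
\end{enumerate}
This is clear if $l\leq n/4$, or if $\ve=1$ and the type is not $D$.
Let $l>n/4$.
If $\ve\leq1/2$, then $\xi$ has no adjacent zeros and (c) holds.
In type $D$, two values of $s$ would give distinct indices $i',i''$ at which $x$ is positive and whose itineraries begin with $00$.
The linked pair $i',(i'')^*$ would then violate Proposition \ref{criterion}(ii).
This proves the claim.

In case (c), at least $l/2>n/8$ rotations of $U$ have a reading with the stated property.
A prefix of $\lfloor n/4\rfloor$ letters contains at least $\lfloor n/8\rfloor$ disjoint pairs $\{s,s+1\}$ with $s\in2f\Z$, and each reads $00$ with probability at least $\theta^2$.
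The probability that at most one does is $O(e^{-cn\theta^2})$.
Summing Lemma \ref{deletion} over $l$ and dividing by $n/8$, we find $O(Me^{-cn\theta^2})$ codes.

In case (b), fix $\ve$ and $U$, and let $Y'$ be the stable multiset of $\ve$-low members of $Y\setminus[U]$.
Applying (N1) twice gives
$$\frac{n^2}{16}\leq(\sharp Y')^2=\sum_{U':\,[U']\subseteq Y'}|U'|+\sharp\{(U',U'')\mid[U']\sqcup[U'']\subseteq Y'\}.$$
Sum this over $Y$, and group the terms by $k=|U'|$ or $k=|U'|+|U''|$, respectively.
By Lemmas \ref{deletion} and \ref{low}, the number of codes is at most a constant times
$$\frac{M\,\bP(U)}{n^2}\left(\sum_{k\geq1}ke^{-c\theta^2\ve k}+n^2e^{-c\theta^2\ve(n-l)}\right)
=O\left(\frac{M\,\bP(U)}{(n\theta^2\ve)^2}\right).$$
It is also $O(M\,\bP(U))$ by Lemma \ref{deletion}.
The same computation with $\ve=1$ and without $U$ gives $O(M\min(1,(n\theta^2)^{-2}))$ codes in case (a).
By Lemma \ref{high}, we conclude that
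$$\frac{M-N}M=O\left(e^{-cn\theta^2}+\sum_{\ve=1,\frac12,\frac14,\ldots}\ve\min\left(1,\frac1{(n\theta^2\ve)^2}\right)\right)=O\left(\frac1{n\theta^2}\right).\qedhere$$
\end{proof}

\subsection{Estimating $N(a,b)$}
We return to types $A$ and $\tA$ with $f=1$, and put $\theta=b/n$.
A periodic sequence with $u_0=1$ is determined by the sequence of {\it distances} between its consecutive ones.
The $b$ members of a code with $u_0=1$ thus form a stable multiset over the alphabet $\Z_{>0}$.
The sum of its letters is the number of nonzero members of the code.
For any total order on $\Z_{>0}$, Theorem \ref{GR} therefore identifies the codes with the words
$$d=(d_1,\ldots,d_b)\in\Z_{>0}^b,\qquad d_1+\cdots+d_b\leq n.$$
Equality holds exactly for the codes that do not contain $0^\infty$.

For a uniformly random permutation of $\{1,\ldots,b\}$, let $K$ be the least $j\geq1$ such that $\{1,\ldots,j\}$ is preserved.
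Then
\begin{equation}
\label{K}
\Pr(K=j)=\frac{r_j\,(b-j)!}{b!},\qquad\Pr(K<b)\leq\sum_{j=1}^{b-1}\binom bj^{-1}=O(1/b).
\end{equation}
In both the split and the inert case, it follows that $1-c_b=O(1/b)$ and $\inf_bc_b>0$.

\begin{prop}
\label{sparse}
We have $N(a,b)/M(a,b)=c_b+O(\theta)$.
\end{prop}
\begin{proof}
We may assume that $\theta\leq1/100$.

\medskip\noindent{\it The split case.}
Use the usual order, and choose $d$ uniformly among the $\binom{n-1}{b-1}=M(a,b)(1+O(\theta))$ words with sum $n$.
All other codes are degenerate.
For $1\leq j<b$, put $\gamma_j=\max_{i\leq j}d_i-\min_{i>j}d_i$.
Let $\cE$ be the event that some $\gamma_j$ is negative, and let $\cT_j$ be the event $\gamma_j\in\{0,1\}$.

Suppose that $\cE$ holds.
By (N2), the code $Y$ has a proper nonempty stable part $R$ whose distances are at most some $\Delta$, while all other distances exceed $\Delta$.
Let $u\in R$ and $v\in Y\setminus R$, and suppose that $u-v$ has consecutive nonzero terms $-1$ at $s<t$.
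If $u$ has $k$ ones in $[s,t]$, then $v$ has $k+2$ ones there, and we get the contradiction
\begin{equation}
\label{spacing}
(k+1)\Delta<t-s<(k+1)\Delta.
\end{equation}
So $u\succeq v$, and $u$ has larger density than $v$.
Applying Proposition \ref{criterion} to the characteristic function of $R$ minus its mean, we see that $Y$ is empty.

Conversely, let $Y$ be empty, take $x$ as in Proposition \ref{criterion}, and put $R=\{u^i\mid x(i)>0\}$.
A distance $\Delta$ of $R$ gives $\Delta-1$ consecutive zeros, and a distance $\Delta'$ of $Y\setminus R$ gives two ones within $\Delta'+1$ places.
Thus $\Delta\leq\Delta'+1$.
By (N2), we obtain
$$\Pr(\cE)\leq\Pr(Y\text{ is empty})\leq\Pr(\cE)+\sum_j\Pr(\cT_j).$$
Ranking the entries of $d$, with ties broken at random, gives a uniform permutation.
Hence $\Pr(K<b)=1-c_b$ satisfies the same inequalities, and it remains to show that $\sum_j\Pr(\cT_j)=O(\theta)$.

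For a uniform composition of $n$ into $j+j'\leq b$ parts, let $Q(j,j')$ be the probability that none of the first $j$ parts exceeds one of the last $j'$ parts by more than $1$.
Form $\min(j,j')$ disjoint pairs, each with one part from either group.
Given their sums, the pairs are independent, and a pair with sum at least $4$ meets the condition with probability at most $3/4$.
A pair with a smaller sum contains a part equal to $1$, and $k$ prescribed parts all equal $1$ with probability at most $\theta^k$.
Therefore
$$Q(j,j')\leq(3/4+2\theta)^{\min(j,j')}\leq(4/5)^{\min(j,j')}.$$

We now map $\cT_j$ to compositions of $n$ into $b-1$ parts, whose number is at most $2\theta\binom{n-1}{b-1}$.
If $j=b-1$, delete $d_b$ and add it to a largest remaining part.
The result and $\gamma_j$ determine $d$, so $\Pr(\cT_{b-1})\leq4\theta$.
Let $j\leq b-2$.
If $j\leq b/2$, delete a largest part of the first group and add it to a largest part of the second group.
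The latter becomes the unique largest part of that group, and the minimum of that group is unchanged.
If $j>b/2$, delete a smallest part of the second group and add it to the first remaining part of that group.
In both cases $d$ is determined by the result, the deleted position and $\gamma_j$.
Moreover, the result meets the condition defining $Q(j-1,b-j)$ or $Q(j,b-j-1)$, respectively.
With $h=\min(j,b-j)$, this gives $\Pr(\cT_j)\leq4\theta h(4/5)^{h-1}$, and the sum over $j$ is $O(\theta)$.

\medskip\noindent{\it The inert case.}
Order $\Z_{>0}$ by $2<4<\cdots<1<3<\cdots$, and choose $d$ uniformly among all $\binom nb=M(a,b)(1+O(\theta))$ words.
Consider the following events, where $1\leq j\leq b$.
\begin{itemize}
\item[$\cE$:] For some $j$, the entries $d_1,\ldots,d_j$ are even and smaller than all later even entries.
\item[$\cT_j$:] The entries $d_1,\ldots,d_j$ are even, some later entry is even, and $\max_{i\leq j}d_i$ exceeds the least such entry by $0$ or $2$.
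\item[$\cT'_j$:] Among $d_1,\ldots,d_j$, the number of entries equal to $1$ is positive and is at least the number of other odd entries.
\end{itemize}
Note that the readings of $u$ and $v$ have difference $((-1)^t(u_t-v_t))_t$.

Suppose that $\cE$ holds, and let $R\subseteq Y$ be the stable part given by (N2), with largest distance $\Delta$.
Let $x$ be $1$ on the members of $R$ whose ones are at even places, $-1$ on the other members of $R$, and $0$ on $Y\setminus R$.
We check Proposition \ref{criterion}(ii) for a pair $u,v$.
For the values $(1,-1)$, the difference of the readings is non-negative.
For the values $(1,0)$, a term $-1$ can only occur at an even place where $u$ is $0$ and $v$ is $1$.
Between two consecutive nonzero terms we have $u=v$.
If both were $-1$, the distances of $v$ between them would be even, and we would again get \eqref{spacing}.
The values $(0,-1)$ reduce to $(1,0)$ on passing to the pair $\Sigma v,\Sigma u$.
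The readings with $x=\pm1$ have different densities, so $Y$ is empty.

Conversely, let $Y$ be empty, take $x$ as in Proposition \ref{criterion}, and let $R$ consist of the nonzero $u^i$ with $x(i)\neq0$.
If $R=\emptyset$, then $x$ is positive on a copy of $0^\infty$, and condition (ii) forbids even distances altogether.
All densities would then be $1/2$, so $R\neq\emptyset$.
Let $u=u^i\in R$ with $x(i)>0$.
Condition (ii) for the pair $u,\Sigma u$ shows that every one of $u$ at an odd place is adjacent to another one.
Every odd distance has exactly one endpoint at an odd place.
Hence $R$ has at least as many distances equal to $1$ as other odd distances.
If it has no distance $1$, then all its distances are even and the ones of $u$ are at even places.
In that case, let $\Delta$ be a distance of $R$ and $\Delta'$ an even distance of $Y\setminus R$.
Placing the corresponding ones at $0,\Delta$ and at $2,\Delta'+2$, we deduce from (ii) that $\Delta\leq\Delta'+2$.
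By (N2), we obtain
$$\Pr(\cE)\leq\Pr(Y\text{ is empty})\leq\Pr(\cE)+\sum_j\bigl(\Pr(\cT_j)+\Pr(\cT'_j)\bigr).$$

The probability that $k$ prescribed entries equal $1$ and $e$ other prescribed entries are even is at most $\theta^k2^{-e}$.
Indeed, $\binom{n-k}{b-k}\leq\theta^k\binom nb$, and we may subtract $1$ from any subset of the $e$ even entries.
If $o$ counts the other odd entries, then
$$\Pr(\cT'_j)\leq\sum_{\substack{k+o+e=j\\k\geq1}}\frac{j!}{k!\,o!\,e!}\,\theta^k2^{-e}4^{k-o}=(3/4+4\theta)^j-(3/4)^j.$$
On $\cT_j$, delete a largest entry among the first $j$.
Given the remaining word, there are at most $2j$ choices for the deleted position and value.
Hence $\Pr(\cT_j)\leq2j\cdot2^{1-j}\binom n{b-1}/\binom nb$.
Both bounds sum to $O(\theta)$.

Now let $e$ be the number of even entries of $d$.
Ranking the entries as before gives a uniform permutation independent of $e$.
The event $K\leq e$ contains $\cE$ and is contained in $\cE\cup\bigcup_j\cT_j$.
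Thus
$$\Pr(Y\text{ is empty})=\sum_{j=1}^b\Pr(K=j)\Pr(e\geq j)+O(\theta).$$
A parity pattern with $e$ even entries is realized by $\binom{\lfloor(a-e)/2\rfloor+b}b$ words.
This number is non-increasing in $e$, and the ratio of its values at $e=b$ and $e=0$ is at least $1-b(b+1)/(a+1)$.
So every pattern has probability at least $2^{-b}(1-O(b\theta))$, and the pattern with $e=b$ has probability at most $2^{-b}$.
Replacing $e$ by $\mathrm{Bin}(b,1/2)$ therefore changes $\Pr(e\geq j)$ by $O(b\theta)$, and by $O(2^{-b}b\theta)$ if $j=b$.
By \eqref{K}, the sum equals $1-c_b+O(\theta)$.
\end{proof}

\begin{theo}
\label{asymptotic}
Uniformly for $a\geq b\geq1$, we have
$$\frac{N(a,b)}{c_b\,M(a,b)}=1+O\left(\min\left(\frac bn,\frac n{b^2}\right)\right)=1+O(n^{-1/3}).$$
\end{theo}
\begin{proof}
Proposition \ref{sparse} gives the error $O(b/n)$.
Theorem \ref{general} and $1-c_b=O(1/b)$ give the error $O(n/b^2)$.
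The smaller of the two quantities is at most $(b/n)^{2/3}(n/b^2)^{1/3}=n^{-1/3}$.
\end{proof}

Finally, we show that the exponent in Theorem \ref{thmA} and the threshold $\sqrt n$ for $N\sim M$ are sharp.

\begin{prop}
\label{optimal}
\begin{enumerate}[(i)]
\item Let $\kappa>0$ be sufficiently small and $b=\lfloor\kappa n^{2/3}\rfloor$.
For both split and inert $p$, we have $\liminf_{n\to\infty}n^{1/3}\bigl(c_b-N(a,b)/M(a,b)\bigr)>0$.
\item In type $A$, let $f=2$, $n$ even, $b_0=n/2$ and $1\leq b_1\leq\sqrt n/4$.
Then $\limsup_{n\to\infty}N/M\leq5/8$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Put $U=10$ for split $p$ and $U=1000$ for inert $p$.
Choose a code $[U]\sqcup Y'$ uniformly, requiring $0^\infty\notin Y'$ in the split case.
There are $\binom{n-3}{b-2}$ or $\binom{n-4}{b-1}$ choices, respectively, and this number has order $\theta M(a,b)$.
Let $d$ be the word of distances of $Y'$.
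By (N1) and (N2), the expected number of pairs of consecutive distances of $Y'$ that are both at most $4$ is bounded by
$$\Pr(d_1\leq4)+b\Pr(d_1\leq4,\ d_2\leq4)=O(\theta+b\theta^2).$$
This is less than $1/2$ for small $\kappa$ and large $n$.
If there is no such pair, the code is non-degenerate.
Define $x$ from $R=[U]$ as in the proof of Proposition \ref{sparse}.
A violation of Proposition \ref{criterion}(ii) would give $v\in Y'$ with ones at two zeros $s<t$ of some $u\in[U]$, and with $v=u$ in between.
In the inert case, $s$, $t$ and the ones of $u$ would be at even places.
The two distances of $v$ following $s$ would then be at most $4$.
So the code is empty, and $1-N(a,b)/M(a,b)$ has order at least $n^{-1/3}$.
On the other hand, $1-c_b=O(n^{-2/3})$.

(ii) Let $u=(10)^\infty$, which is fixed by $\Sigma$, and put $\theta=b_1/n$.
By Theorem \ref{GR}, a uniform code is non-degenerate with probability $1/2+o(1)$, and it contains $u$ but not $0^\infty$ with probability $1/4+o(1)$.
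If $u\not\succeq v$, then after a shift there is $k\geq1$ with
$$v_1=v_{2k+1}=1,\qquad v_2=v_4=\cdots=v_{2k}=1.$$
If $\Sigma^lv=v$, we may take $k\leq l$.
By (N1) and (N2), the expected number of such members is at most
$$\sum_{l=1}^n\left(\theta2^{-l}+\sum_{1\leq k<l}\theta^22^{-k}\right)\leq\theta+n\theta^2\leq\frac1{16}+o(1).$$
So with probability at least $3/16-o(1)$, the code contains $u$ and no constant sequence, and $u\succeq v$ for all its members $v$.
The mean density is $1/4+o(1)$, whereas $u$ has density $1/2$.
Such a code is empty by Proposition \ref{criterion}, which proves the assertion.
\end{proof}

The first constants $c_b$ are listed in Table \ref{values}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccccc}
$b$&1&2&3&4&5&6\\\hline
$r_b$&1&1&3&13&71&461\\
$c_b$ ($p$ split)&1&1/2&1/2&13/24&71/120&461/720\\
$c_b$ ($p$ inert)&1/2&1/2&9/16&61/96&539/768&1937/2560
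\end{tabular}
\caption{The limit $c_b$ of $N(a,b)/M(a,b)$ as $a\to\infty$.}
\label{values}
\end{table}

\end{document}
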